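# All linear lower bounds on the matching number of graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henning and Yeo determined all lower bounds on the matching number of a connected graph of maximum degree at most $k$ that are linear in the order and the size. Haxell and Scott determined, for $k=3$, all bounds that are linear in the numbers of vertices of each degree. We solve this second, finer problem for every $k$ and every edge-connectivity. For connected graphs we list the facets of the resulting polyhedron, and show that the bounds are optimal for every degree sequence up to an additive constant. We also find the exact minimum matching number for every order $n>k^3$ and every size.

## 1. Known results

Graphs are finite and simple, and $k\ge3$. For a graph $G$ with at least two vertices, $n$, $m$ and $\nu$ denote its order, size and matching number, and $n_i$ is the number of vertices of degree $i$.

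Henning and Yeo [6] proved the following for connected graphs with $\Delta\le k$. If $k$ is odd, then
$$\nu\ge\frac{(k-1)(n-1)+(k^2-k-2)m}{k(k^2-3)}.\tag{1}$$
If $k$ is even, then
$$\nu\ge\frac{n+km}{k(k+1)}-\frac1k\qquad\text{and}\qquad \nu\ge\frac{(k+2)(m-1)-(k-2)n}{k^2+k+2}.\tag{2}$$
Their main theorem describes the set $L_k$ of pairs $(\gamma,\beta)$ for which $\gamma n+\beta m-\nu$ is bounded above on these graphs. They later obtained tight bounds in terms of $n$ and $m$ for $\lambda$-edge-connected graphs [7]; the regular case is due to O and West [9]. Henning and Shozi [5] characterized equality in (1).

For a real vector $x=(x_i)$, put $x(G)=\sum_i x_in_i$. For $1\le\lambda\le k$, let $P_{k,\lambda}$ be the set of vectors $(x_\lambda,\dots,x_k)$ for which $x(G)-\nu(G)$ is bounded above over all $\lambda$-edge-connected graphs with $\Delta\le k$. Write $P_k=P_{k,1}$.

The set $L_k$ is the two-dimensional section $x_i=\gamma+\beta i/2$ of the $k$-dimensional set $P_k$. The bounds of [7] concern the same section of $P_{k,\lambda}$. Haxell and Scott [4] showed that $P_3$ is an intersection of six half-spaces. To my knowledge, $P_k$ has not been determined for any $k\ge4$. Problems of this type go back to Chvátal and McDiarmid [3].

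## 2. New results

A *piece* is a connected graph $F$ of odd order with $t(F)$ half-edges attached to its vertices. Degrees in a piece count half-edges. Given $x$, the *gain* of $F$ is
$$g(F)=\sum_{w\in V(F)}x_{\deg w}-\frac{|F|-1}{2}.$$

For $f\ge2$, let $q(f)$ be the least odd integer greater than $f$. For $0\le t\le f$ with $t\equiv f\pmod 2$, define $H(f,t)$ as follows.

- If $f$ is even, delete $t/2$ disjoint edges from $K_{f+1}$.
- If $f$ is odd, delete from $K_{f+2}$ the edges of a path on $t+2$ vertices and of a perfect matching on the other vertices.

Then $H(f,t)$ has $q(f)$ vertices. Of these, $t$ *deficient* vertices have degree $f-1$, and the rest have degree $f$. A graph of order $q$ and minimum degree $\delta\ge\lfloor q/2\rfloor$ is $\delta$-edge-connected [1], so $H(f,t)$ is $(f-1)$-edge-connected.

Let $V_t$ be a single vertex with $t$ half-edges. Fix $\lambda$. For $f>\lambda$, define the following pieces, each with at most one half-edge per vertex.

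- $R_f$ is $H(f,\tau)$ with half-edges at all deficient vertices, where $\tau\in\{\lambda,\lambda+1\}$ has the parity of $f$.
- If $f-\lambda$ is odd, $N_f^-$ is $H(f,\lambda+1)$ with half-edges at $\lambda$ deficient vertices.
- If $f-\lambda$ is odd, $N_f^+$ is $H(f,\lambda-1)$ with half-edges at all deficient vertices and at one other vertex.
- If $f$ is even, $Q_f$ is $K_{f+1}$ with $\lambda$ half-edges.

Let $\mathcal F_\lambda$ consist of $V_\lambda,\dots,V_k$ and those of the above pieces that have $f\ge3$ and maximum degree at most $k$.

For $\lambda=1$ we have $Q_e=N_e^+$, and we write $O_e$ or $B_e$ for $R_e$ according as $e$ is odd or even. These two are the blocks of the known extremal graphs [6, 8]. Thus $\mathcal F_1$ is as follows.

| $F$ | range | $t(F)$ | $g(F)$ |
|---|---|---|---|
| $V_t$ | $1\le t\le k$ | $t$ | $x_t$ |
| $O_e$ | $e$ odd, $3\le e\le k$ | 1 | $(e+2)x_e-(e+1)/2$ |
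| $B_e$ | $e$ even, $4\le e\le k$ | 2 | $(e+1)x_e-e/2$ |
| $N_e^-$ | $e$ even, $4\le e\le k$ | 1 | $ex_e+x_{e-1}-e/2$ |
| $N_e^+$ | $e$ even, $4\le e<k$ | 1 | $ex_e+x_{e+1}-e/2$ |

Put $\lambda'=\max\{2,\lambda\}$. For $\lambda'\le d\le k$, a piece $T\in\mathcal F_\lambda$ with $t=t(T)\ge2$, and a piece $L\in\mathcal F_\lambda$ with $t(L)=1$, consider the inequalities
$$I(d,T):\qquad t\,x_d+d\,g(T)\le t,$$
$$J(d,T,L):\qquad (t-1)x_d+g(T)+(dt-d-t)\,g(L)\le t-1.$$
Inequalities of type $J$ exist only when $\lambda=1$.

**Theorem 1.** *For every $k\ge3$, $P_k$ is a full-dimensional polyhedron. Its facets are given, without repetition, by the following inequalities, where $2\le t,d\le k$:*

1. *$I(2,V_2)$, $I(3,V_2)$, and $I(d,V_t)$ for $d\ge t+2$;*
2. *$I(d,B_e)$ for $d=e$ or $d\ge e+2$;*
3. *$J(d,V_t,V_1)$ for $d\ge\max\{t,3\}$, and $J(d,B_e,V_1)$ for $e\le d$;*
4. *$J(d,V_t,O_e)$ for $t\le e\le d$;*
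5. *$J(d,V_t,N_e^-)$ for $t<e\le d$, and $J(d,B_e,N_e^-)$ for $e\le d$;*
6. *$J(d,V_t,N_e^+)$ for $t\le e<d$, and $J(d,B_e,N_e^+)$ for $e<d$.*

There are $6,17,37,67$ facets for $k=3,4,5,6$, and $k^3/4+O(k^2)$ in general. For $k=3$ we recover the Haxell–Scott inequalities:
$$2x_2\le1,\quad 3x_2+2x_3\le2,\quad x_1+x_2+x_3\le1,$$
$$3x_1+3x_3\le2,\quad x_2+6x_3\le3,\quad 9x_3\le4.$$
For $k=4$ one adds
$$2x_2+x_4\le1,\quad 11x_4\le5,\quad 2x_1+x_2+x_4\le1,\quad 5x_1+x_3+2x_4\le2,$$
$$8x_1+4x_4\le3,\quad 2x_1+6x_4\le3,\quad x_2+10x_3+x_4\le5,\quad 13x_3+x_4\le6,$$
$$x_2+2x_3+9x_4\le5,\quad 3x_3+11x_4\le6,\quad 2x_3+14x_4\le7.$$

A *certificate* for $x$ is a pair of reals $v\le u$, with $v=u$ if $\lambda\ge2$, such that
$$x_d\le1-(d-1)u-v\qquad(\lambda'\le d\le k),\tag{3}$$
$$g(F)\le u+(t(F)-1)v\qquad(F\in\mathcal F_\lambda).\tag{4}$$

**Theorem 2.** *For $1\le\lambda\le k$, the following are equivalent:*

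- *(a) $x\in P_{k,\lambda}$;*
- *(b) $x$ satisfies all the inequalities $I$ and $J$;*
- *(c) $x$ has a certificate.*

*If $(u,v)$ is a certificate, then every $\lambda$-edge-connected graph with $\Delta\le k$ and $n\ge3$ satisfies*
$$\nu(G)\ge x(G)-\max\{u-v,\tfrac12\}.$$

As an application, $n$ can be replaced by $n_{k-1}+n_k$ in the second bound of (2).

**Corollary 3.** *For even $k\ge4$, every connected graph with $\Delta\le k$ satisfies*
$$\nu\ge\frac{(k+2)(m-1)-(k-2)(n_{k-1}+n_k)}{k^2+k+2}.$$

For connected graphs, no bound in terms of the degree sequence, linear or not, improves on Theorem 2 by more than a constant. For $\mathbf n=(n_1,\dots,n_k)$, let $\Lambda(\mathbf n)$ be the supremum of $\sum x_in_i-(u-v)$ over all $x$ and all certificates $(u,v)$ for $x$, with $\lambda=1$.

**Theorem 4.** *There is a constant $C_k$ with the following property. Let $\mathbf n$ be the vector of degree counts of a connected graph with $\Delta\le k$ and $n\ge3$. Then the minimum matching number of a connected graph with these counts lies between $\Lambda(\mathbf n)-\frac12$ and $\Lambda(\mathbf n)+C_k$.*

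Finally, we make (1) and (2) exact. Put $h=\lceil k/2\rceil$. Given $n$ and $m$, call an integer $a$ *admissible* if
$$ka\ge n-1+(k-2)hb\quad\text{and}\quad n-a\ge(h+1)b,$$
where
$$b=b(a)=\max\Big\{0,\Big\lceil\frac{m-ka}{h-1}\Big\rceil\Big\}.$$
Let $\nu^*$ be the least integer that is admissible or equal to $\lfloor n/2\rfloor$.

**Theorem 5.** *Every connected graph with $\Delta\le k$, order $n$ and size $m$ has $\nu\ge\nu^*$. Equality is attained whenever $n>k^3$ and $n-1\le m\le kn/2$.*

The improvement in Theorem 5 comes only from rounding. For example, when $(k,n,m)=(5,200,261)$, bound (1) gives $50$ and the true minimum is $51$.

## 3. Proof of Theorem 2: (a) implies (b) implies (c)

We use a standard *switch*. Suppose $ab$ lies on a cycle and $a'b'$ is an edge in another component. Replacing these edges by $ab'$ and $a'b$ merges the two components and preserves all degrees. In a bipartite graph we take $a,a'$ on the same side.

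**Lemma 6.** *Let $s,d,t_1,\dots,t_p$ be positive integers with $t_i\le s$ and $\sum t_i=ds\ge s+p-1$. There is a connected bipartite graph with $s$ vertices of degree $d$ on one side and degrees $t_1,\dots,t_p$ on the other.*

*Proof.* Go around the $s$ vertices cyclically, joining the $i$th vertex of the other side to the next $t_i$ of them. While the graph is disconnected, the edge count forces a cycle, and we switch. ∎

**Lemma 7.** *Let $d,t\ge2$, $\delta=\min\{d,t\}$ and $c\ge3$. There is a $\delta$-edge-connected bipartite graph with $tc$ vertices of degree $d$ on one side and $dc$ vertices of degree $t$ on the other.*

*Proof.* Let $M$ be a matching of size $j=\lceil\delta/2\rceil$ in $K=K_{t,d}$. Every cut of $K$ has at least $\delta$ edges, and for $\delta\ge3$ the cuts with exactly $\delta$ edges are stars. Hence $K-M$ is $j$-edge-connected.

Take copies of $K-M$ indexed by $\mathbb Z_c$. For each $ab\in M$ and each $i$, join $a$ in copy $i$ to $b$ in copy $i+1$.

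If one side of a cut is a proper subset of one copy, the cut is at least as large as the corresponding cut of $K$. Any other cut splits two copies, or splits one copy and contains a connecting matching, or contains two connecting matchings. It then has at least $2j\ge\delta$ edges. ∎

**(a) implies (b).** Take a bipartite graph with one side $S$ consisting of vertices of degree $d$. Replace each vertex of the other side by a piece with the appropriate number of half-edges. The resulting graph $G$ has $\nu(G)\le|S|+\sum_F(|F|-1)/2$, summed over the inserted pieces. Therefore
$$x(G)-\nu(G)\ge|S|(x_d-1)+\sum_F g(F).$$

For $I(d,T)$, use Lemma 7 with $|S|=tc$ and $dc$ copies of $T$. Since $T$ is a single vertex or is $\lambda$-edge-connected, $G$ is $\lambda$-edge-connected.

For $J(d,T,L)$, use Lemma 6 with $|S|=(t-1)c$, with $c$ copies of $T$ and $(dt-d-t)c$ copies of $L$.

In each case the right side above is $c$ times the amount by which the inequality fails. Let $c\to\infty$.

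**(b) implies (c).** Let $u$ be the maximum of $g(F)/t(F)$ over $\mathcal F_\lambda$. If it is attained by some $T$ with $t(T)\ge2$, take $v=u$. Then (4) holds, and (3) is $I(d,T)$.

Otherwise $\lambda=1$ and $u=g(L)$ for some $L$ with $t(L)=1$. Let $v$ be the maximum of $(g(T)-u)/(t(T)-1)$ over $T\in\mathcal F_1$ with $t(T)\ge2$. Then $v\le u$ and (4) holds. For a maximizing $T$, (3) is $J(d,T,L)$. ∎

## 4. Proof of Theorem 2: the lower bound

Let $(u,v)$ be a certificate. Put
$$y_i=\tfrac12-x_i,\qquad \ell(t)=\tfrac12-u-(t-1)v,\qquad r(d)=(d-1)u+v-\tfrac12,$$
and $y(F)=\sum_w y_{\deg w}=\frac12-g(F)$.

Then (3) says $y_d\ge r(d)$, and (4) says $y(F)\ge\ell(t(F))$. In particular $y_e\ge\ell(e)$. Adding, for $\lambda'\le d,e\le k$,
$$y_d+y_e\ge r(d)+\ell(e)=(d-2)(u-v)+(d-e)v.\tag{5}$$
Taking $d=e$ gives
$$y_d\ge(d-2)(u-v)/2\ge0.\tag{6}$$

The main step extends (4) from $\mathcal F_\lambda$ to arbitrary pieces.

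**Lemma 8.** *Suppose $u+v>0$. Let $C$ be a piece with $t\ge\lambda$ half-edges and all degrees in $[\lambda',k]$. Then $y(C)\ge\ell(t)$, that is, $g(C)\le u+(t-1)v$.*

*Proof.* Let $q=|C|$.

First suppose $v\le0$. By (6) and $u>-v$, we have $y_d\ge-(d-2)v$. Use this for all vertices but one, and use $y_d\ge\ell(d)=\ell(2)-(d-2)v$ for the last. Since $C$ is connected, $\sum_w(\deg w-2)\ge t-2$. Hence $y(C)\ge\ell(2)-(t-2)v=\ell(t)$.

Now suppose $v>0$. Then $\ell$ is decreasing, and (5) gives
$$y_d+y_e\ge|d-e|\,v.\tag{7}$$
If some vertex has degree $d\le t$, then $y(C)\ge y_d\ge\ell(d)\ge\ell(t)$. So assume that all degrees exceed $t$.

When $\lambda=1$, inequality (4) also holds for $R_2$ and for $N_2^+=Q_2$, because $3y_2\ge\ell(2)$ and $y_2+(y_2+y_3)\ge\ell(2)+v=\ell(1)$. We may therefore use these pieces below.

Choose a vertex $w$ whose degree $f$ minimizes $y_f$ over the vertices of $C$. Let $t_z$ be the number of half-edges at a vertex $z$. If $y_{\deg z}+t_zv\ge v$ for all $z\ne w$, then, since $f\le q-1+t_w$,
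$$y(C)\ge\ell(f)+(q-1)v-(t-t_w)v\ge\ell(t).$$
Otherwise some $z$ has $t_z=0$ and $y_f\le y_{\deg z}<v$. Then $\deg z\le q-1$, and $|f-\deg z|\le1$ by (7). Two cases remain.

*Case 1: $f\le q-1$.* Here $q\ge q(f)$, so $y(C)\ge q(f)y_f=y(R_f)$. This suffices if $t\ge t(R_f)$.

Otherwise $t=\lambda$ and $f-\lambda$ is odd. The degree sum of $C$ has the parity of $t$, and $q$ is odd. So some vertex has a degree $e\not\equiv f\pmod2$, and
$$y(C)\ge(q(f)-1)y_f+y_e.$$
If $e=f\pm1$, the right side is $y(N_f^\pm)\ge\ell(\lambda)$. If $|e-f|\ge3$, then $y_e\ge3v-y_f>y_f+v$. In that case $y(C)\ge y(R_f)+v\ge\ell(\lambda+1)+v=\ell(\lambda)$.

*Case 2: $f=q$ and $\deg z=q-1$.* Here $0\le y_q\le y_{q-1}<v$. Every other degree $e$ differs by at least two from $q$ or from $q-1$, so $y_e>v$ by (7). Each vertex of degree $q$ carries a half-edge, so there are at most $t$ of them. Therefore
$$y(C)\ge ty_q+(q-t)y_{q-1}\ge y(Q_{q-1})-(t-\lambda)v\ge\ell(t).\qquad∎$$

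The Tutte–Berge formula states that
$$\nu(G)=\min_{S\subseteq V(G)}\Big(|S|+\sum_C\lfloor|C|/2\rfloor\Big),$$
where $C$ runs over the components of $G-S$. A *leaf* is a vertex of degree one in $G$.

**Lemma 9.** *Let $G$ be connected with $n\ge3$. There is a minimizing set $S$ without leaves such that every component of $G-S$ is odd, and no component with more than one vertex contains a leaf.*

*Proof.* Removing a leaf from $S$ does not increase the expression, so there is a minimizer without leaves. Take a largest one.

An even component contains a non-leaf, and moving it into $S$ does not increase the expression. If an odd component with at least three vertices contains a leaf, the same is true of that leaf's neighbour. Both contradict maximality. ∎

We now prove the bound in Theorem 2, and hence that (c) implies (a).

If $u\le0$, then (4) gives $x_i\le0$ for all $i$, and the bound is trivial. Otherwise, increase $v$ until $v=u$ or equality holds in (3) for some $d$. This preserves the certificate and can only strengthen the claimed bound. Equality in (3) gives $r(d)\ge\ell(d)$, that is, $d(u+v)\ge1$. So we may assume $u+v>0$.

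Take $S$ from Lemma 9. If $S=\emptyset$, then $G$ has no leaves and $\nu=(n-1)/2$. By (6), $x(G)\le n/2=\nu+\frac12$.

If $S\ne\emptyset$, regard the $p$ components of $G-S$ as pieces, with their edges to $S$ as half-edges. Each has at least $\lambda$ half-edges. Let $a$ be the number of edges leaving $S$ and $b$ the number inside $S$. Connectivity gives $a+b\ge|S|+p-1$.

Apply (3) to the vertices of $S$, (4) to the single-vertex components, and Lemma 8 to the other components:
$$\begin{aligned}
x(G)-\nu&=\sum_{w\in S}(x_{\deg w}-1)+\sum_Cg(C)\\
&\le(u-v)(|S|+p)-u(a+2b)+va\\
&=(u-v)(|S|+p-a-b)-(u+v)b\ \le\ u-v.
\end{aligned}\tag{8}$$
This proves Theorem 2. ∎

## 5. The facets: proof of Theorem 1

Let $\lambda=1$. By Theorem 2, $P_k$ is a polyhedron. It contains the negative orthant, so it is full-dimensional.

Let $Z\subset\mathbb R^{k+2}$ be the set of $(x,u,v)$ such that $(u,v)$ is a certificate for $x$. Call its constraints $U$ (for $v\le u$), $S_d$ (for (3)) and $F$ (for (4)). Their slacks are
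$$\sigma(U)=u-v,\qquad \sigma(S_d)=y_d-r(d),\qquad \sigma(F)=y(F)-\ell(t(F)).$$
The slacks of $I(d,T)$ and $J(d,T,L)$ are, respectively,
$$t\,\sigma(S_d)+d\,\sigma(T)+(dt-d-t)\,\sigma(U),$$
$$(t-1)\,\sigma(S_d)+\sigma(T)+(dt-d-t)\,\sigma(L).$$

The *support* of an inequality is the set of constraints with positive coefficient here. At a point of $Z$, the inequality is tight exactly when its whole support is tight. The coefficient $dt-d-t$ vanishes only for $d=t=2$. In that case $J(2,T,L)$ is a multiple of $I(2,T)$, and we discard it. No remaining support contains another.

Direct substitution gives
$$\begin{aligned}
\sigma(O_e)&=\sigma(V_e)+(e+1)y_e-(e-1)v,\\
\sigma(B_e)&=\sigma(V_e)+ey_e-(e-2)v,\\
\sigma(N_e^-)&=\sigma(V_{e-1})+ey_e-(e-2)v,\\
\sigma(N_e^+)&=\sigma(V_{e+1})+ey_e-ev,
\end{aligned}\tag{9}$$
and
$$\sigma(N_e^\pm)-\sigma(B_e)=y_{e\pm1}-y_e-v,\tag{10}$$
$$\sigma(N_e^-)+\sigma(V_e)=\sigma(B_e)+\sigma(V_{e-1}),\tag{11}$$
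$$\sigma(N_e^+)+\sigma(S_e)=\sigma(B_e)+\sigma(S_{e+1})+\sigma(U).\tag{12}$$
The *index* of a piece is its subscript. A piece is *large* if it has more than one vertex.

When $u+v>0$, put $\theta=(u+v)/2$ and $\rho=1/(u+v)$. Then
$$\ell(i)-r(i)=2\theta(\rho-i),\qquad \max\{\ell(i),r(i)\}=\frac{(i-2)(u-v)}2+\theta|i-\rho|.\tag{13}$$

### The list is complete

Suppose some $I(d,T)$ or $J(d,T,L)$ is tight at a point of $Z$. We show that a listed inequality is tight there. Applying this to a relative interior point of each facet of $P_k$ proves completeness.

Since $S_d$ is tight, $u+v>0$ and $\rho\le d$. Similarly, if $V_t$ is tight and $t\ge2$, then $t\le\rho$.

We claim that if a large piece of index $e$ is tight, then
$$y_e<v\quad\text{and}\quad|e-\rho|<1.\tag{14}$$
If $v\le0$, then $u>v$, so $y_e>0$ by (6), and (9) shows that the piece is not tight. Thus $v>0$. Now (9) gives $y_e<v$, unless the piece is $N_e^+$, $y_e=v$ and $V_{e+1}$ is tight. In that case $y_{e+1}=\ell(e)-v\le0$, so $\sigma(O_{e+1})<0$, which is impossible. Finally, (13) gives $\theta|e-\rho|\le y_e<v\le\theta$. This proves (14).

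It follows that every tight piece has index at most $d$. If $d=2$, the inequality is $I(2,V_2)$, which is listed. Assume $d\ge3$.

**Type $J$.** If $L=V_1$, the inequality is listed. Otherwise $L$ is large, of index $e\le d$. By (14), either $T=V_t$ with $t\le e$, or $T=B_f$ with $|f-e|\le1$. There are three unlisted possibilities.

- $L=O_e$ and $T=B_f$ with $f=e\pm1$. Then (10) gives $y_e\ge y_f+v\ge v$, contradicting (14).
- $L=N_e^-$ and $T=V_e$. By (11), $B_e$ is tight, so $J(d,B_e,N_e^-)$ is tight.
- $L=N_e^+$ and $d=e$. By (12), $B_e$ and $U$ are tight, so $I(e,B_e)$ is tight.

**Type $I$.** Here $u=v>0$. In the unlisted cases, $T$ has index $d-1\ge3$.

If $T=B_e$ and $d=e+1$, then $S_e$ is tight by (12). So $I(e,B_e)$ is tight.

If $T=V_t$ and $d=t+1$, then $y_t+y_{t+1}=v$. For odd $t\ge3$,
$$\sigma(O_t)=(t+1)y_t-(t-1)v,\qquad \sigma(N_{t+1}^-)=(t+1)y_{t+1}-(t-1)v.$$
For even $t\ge4$,
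$$\sigma(B_t)=ty_t-(t-2)v,\qquad \sigma(O_{t+1})=(t+4)y_{t+1}-tv.$$
In both cases $y_t,y_{t+1}\ge v/2$. So both equal $v/2$, and the displayed slacks vanish. For odd $t$, $J(d,V_t,O_t)$ is tight. For even $t$, $B_t$ is tight and the previous paragraph applies.

### Every listed inequality is needed

For each listed inequality we find a point of $Z$ whose tight constraints are exactly its support. No other inequality $I$ or $J$ is tight there, so the listed inequalities define distinct facets.

If the support does not involve the degree $i$, we may take $y_i$ very large. All constraints involving that degree are then slack. We use this in Steps 1 and 2.

Call $y_1=\ell(1)$ and $y_i=\max\{\ell(i),r(i)\}$ for $i\ge2$ the *canonical* values.

**Step 1: no large piece.** Take $\rho=(d+t)/2$ and canonical values for the degrees involved. By (13), exactly the desired constraints of types $S$ and $V$ are tight.

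For $J(d,V_t,V_1)$ and $I(2,V_2)$, choose $v<0$. Then $U$ is slack, and all large pieces are slack by (9).

For $I(d,V_t)$ with $d>t$, choose $u=v$, so that $y_t=y_d=(d-t)v/2$. If $d\ge t+2$, every piece $N_e^\pm$ involves an unused degree, and the pieces $O_e$ and $B_e$ are slack by (9). If $(d,t)=(3,2)$, the only large piece to check is $O_3$, and $\sigma(O_3)=\sigma(V_3)>0$.

**Step 2: $I(d,B_e)$.** Take $u=v$ and $y_e=\ell(2)/(e+1)$, so that $U$ and $B_e$ are tight.

For $d=e$, take $u=(e+2)/(2(e^2+e+2))$. Then $S_e$ is tight, and $V_e$ is slack because $\rho<e$.

For $d\ge e+2$, take $\rho=e$ and $y_d=r(d)\ge2v$. Then $y_e>0=\ell(e)=r(e)$. All constraints outside the support are slack by (9) and (13).

**Step 3: $J(d,B_e,V_1)$ and items 4 and 5.** Take $\rho=e$ and all values canonical. On the line $u+v=1/e$, the slack of $R_e$ is an affine function of $v$. By (9) it is positive at $v=0$ and negative at $v=u$. Take its unique zero, so that $0<v<u$.

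For $i\ge3$ with $i\ne e$, we have $y_i\ge\theta>v$. So large pieces of index $i$ are slack. If $N_e^+$ exists, it is slack by (12). Hence the point lies in $Z$, and its tight constraints are
$$V_1,\dots,V_e,\quad S_e,\dots,S_k,\quad R_e,$$
together with $N_e^-$ when $e$ is even.

The $k+2$ displayed constraints determine the point uniquely. Their slacks are therefore affine coordinates on $\mathbb R^{k+2}$, and $\sigma(N_e^-)$ is determined by (11). Perturb the point so that the slacks in the desired support remain zero and the others become small and positive. This is compatible with (11), because each side of (11) contains a constraint outside the support.

**Step 4: item 6.** Requiring $V_e$, $B_e$, $N_e^+$ and $S_{e+1}$ to be tight gives
$$y_e=\frac{e-2}{e}v,\qquad y_{e+1}=y_e+v,$$
$$(e-1)(u-v)=2y_e,\qquad u+(e-1)v+y_e=\tfrac12.$$
This system has a unique solution, and it satisfies $0<v<u$. By (12) and (9), $S_e$ and $V_{e+1}$ are slack. Thus $e<\rho<e+1$.

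Give the other degrees their canonical values. Then $y_i\ge y_e+v>v$ for $i\ne e$, so large pieces of other indices are slack. The tight constraints are
$$V_1,\dots,V_e,\quad S_{e+1},\dots,S_k,\quad B_e,\quad N_e^+,$$
together with $N_e^-$. The $k+2$ displayed constraints determine the point, and we perturb as in Step 3. This proves Theorem 1. ∎

**Proof of Corollary 3.** Put $M=k^2+k+2$ and $u=v=(k+2)/(2M)$, so that $k-1<\rho<k$. Let $x_i=iu$ for $i\le k-2$, and $x_i=iu-(k-2)/M$ for $i\in\{k-1,k\}$.

All constraints $V_i$ hold, and hence $S_i$ holds for $i<\rho$ by (13). The constraints $S_k$ and $B_k$ are tight, as in Step 2, and $N_k^-$ is tight by (10). Also $y_i>v$ for $i<k$, so the other large pieces are slack by (9). Thus $(u,v)$ is a certificate.

We must show $x(G)-\nu\le2u$. This is clear for $K_2$, and it follows from (8) when $S\ne\emptyset$. If $S=\emptyset$, then $G$ has odd order and no leaves, so it has a cycle. Cut an edge of that cycle into two half-edges and apply Lemma 8 with $t=2$. ∎

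## 6. Proof of Theorem 4

The lower bound follows from Theorem 2. In particular, $\Lambda=\Lambda(\mathbf n)$ is finite. Below, $O(1)$ denotes a quantity bounded in terms of $k$.

By linear programming duality, there are reals $s_d\ge0$ (with $s_1=0$) and $\mu_F\ge0$ for $F\in\mathcal F_1$ such that
$$s_i+\sum_F\mu_F\,n_i(F)=n_i,\qquad \sum_d s_d+\sum_F\mu_F\frac{|F|-1}2=\Lambda,$$
$$\sum_d d\,s_d=\sum_F t(F)\mu_F\ \ge\ \sum_d s_d+\sum_F\mu_F-1.\tag{15}$$

**An approximate realization.** Take a set $S$ with $\lfloor s_d\rfloor$ vertices of target degree $d$ for each $d$, and $\lfloor\mu_F\rfloor$ copies of each $F$. Leave the remaining $O(1)$ vertices isolated.

For as long as possible, attach a free half-edge of a piece to a vertex of $S$ that is below its target degree and not yet adjacent to that piece. At the end, either no half-edge is free or at most $k$ vertices of $S$ are below target. By the equality in (15), the total degree deficit is $O(1)$. Discard the free half-edges.

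Consider the bipartite graph between $S$ and the pieces. It has $O(1)$ isolated vertices, and by (15) its order exceeds its size by at most $O(1)$. Switch until it is a forest or has only one component containing edges. In either case it has $O(1)$ components.

We obtain a graph $H$ with $\nu(H)\le\Lambda$, with $O(1)$ components and with total degree deficit $O(1)$.

**Correcting the degrees.** Among graphs on $V(H)$ with exactly the target degrees, choose $G$ minimizing $|E(G)\triangle E(H)|$. This symmetric difference decomposes into closed alternating trails and $O(1)$ open alternating trails. There are no closed ones, since flipping one would bring $G$ closer to $H$.

Consider an open trail $w_0w_1w_2\dots$. Dropping its first edge if necessary, assume $w_0w_1\in E(G)$. Each vertex occurs at most $k$ times among $w_3,w_5,\dots$. If this list has more than $k(2k+1)$ terms, then some term $w_j$ is distinct from $w_0$ and adjacent to $w_0$ in neither graph. Flipping $w_0\dots w_j$ in $G$ and adding $w_0w_j$ preserves the degrees and brings $G$ closer to $H$, a contradiction.

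Hence $G$ and $H$ differ in $O(1)$ edges, and $G$ has $O(1)$ components. Since $G$ has at least $n-1$ edges and no isolated vertex, $O(1)$ switches make it connected. Changing one edge changes $\nu$ by at most one, so the final graph has $\nu\le\Lambda+O(1)$. ∎

## 7. Proof of Theorem 5

The counting follows the Tutte–Berge approach of Chvátal and Hanson [2], who treated graphs that need not be connected.

**Lower bound.** Suppose $\nu<\lfloor n/2\rfloor$. We show that $\nu$ is admissible.

The set $S$ of Lemma 9 is nonempty. Let $s=|S|$, and let the components of $G-S$ have orders $2j_i+1$ for $1\le i\le p$. Then $\nu=s+\sum j_i$ and $p=n-2\nu+s$.

A component with $j_i<h$ has at most $j_i(2j_i+1)\le kj_i$ edges. Every other component sends an edge to $S$, so it has at most
$$\Big\lfloor\frac{k(2j_i+1)-1}2\Big\rfloor=kj_i+h-1$$
edges. At most $ks$ edges meet $S$. Hence at least $b=b(\nu)$ components have $j_i\ge h$, and so $s\le\nu-hb$.

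Connectivity gives $ks\ge s+p-1$, that is, $(k-2)s\ge n-2\nu-1$. This yields $k\nu\ge n-1+(k-2)hb$. Also $b\le p\le n-\nu-hb$. Thus $\nu$ is admissible.

**Sharpness.** It suffices to construct a connected graph of order $n$ with $\Delta\le k$, $\nu\le\nu^*$ and at least $m$ edges. We can then delete edges outside a spanning tree.

If $\nu^*=\lfloor n/2\rfloor$, take the circulant graph with differences $1,\dots,\lfloor k/2\rfloor$. When $k$ is odd, add a matching of size $\lfloor n/2\rfloor$ with difference $\lfloor n/2\rfloor$.

Otherwise $a=\nu^*<\lfloor n/2\rfloor$ is admissible. Put $b=b(a)$, $s=a-hb$ and $p=n-2a+s$. Then
$$s\ge1,\qquad b\le p\le(k-1)s+1,\qquad n=s+(p-b)+(2h+1)b.$$
If $s\le k-1$, then $n\le s+(k+2)p\le k^3-k+3\le k^3$. So $s\ge k$.

Let $\varphi=k-2(h-1)\in\{1,2\}$. Take a set $S$ of $s$ vertices, $p-b$ further single vertices, and $b$ copies of $H(k,\varphi)$. Each copy has $2h+1$ vertices and $kh+h-1$ edges. Put
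$$D=ks-k(p-b)-\varphi b=2\big(ka+(h-1)b\big)-kn.$$
We place $ks$ half-edges on the single vertices and on distinct deficient vertices of the copies, and join them to $S$ by Lemma 6. The resulting graph is connected and has $\nu\le s+hb=a$.

*If $D\le0$,* give each single vertex between $1$ and $k$ half-edges, and each copy between $1$ and $\varphi$, with total $ks$. This is possible because $p\le ks\le k(p-b)+\varphi b$. The graph has $ka+(h-1)b\ge m$ edges.

*If $D>0$,* then $b\ge1$, since $a<n/2$. By the definition of $b$, we have $ka+(h-1)(b-1)<m\le kn/2$. Hence $D<2(h-1)=k-\varphi$. Replace one copy by $H(k,\varphi+2\lceil D/2\rceil)$ and give it $\varphi+D$ half-edges. Give $\varphi$ half-edges to every other copy and $k$ to every single vertex. All degrees are then $k$, except for at most one degree $k-1$. So the graph has $\lfloor kn/2\rfloor\ge m$ edges. ∎
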